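\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,amsfonts}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[equation]{Example}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\newcommand{\ot}{\otimes}
\newcommand{\eps}{\varepsilon}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\ad}{\mathrm{ad}}
\newcommand{\ev}{\mathrm{ev}}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\coh}{H}
\DeclareMathOperator{\HH}{HH}
\DeclareMathOperator{\BarC}{Bar}
\DeclareMathOperator{\rk}{rk}

\begin{document}
\title[Gerstenhaber brackets and support varieties]
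{Gerstenhaber brackets and support varieties for finite dimensional Hopf algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{16T05, 16E40}
\keywords{Hopf algebra cohomology; Gerstenhaber bracket; support varieties; smash coproduct}

\begin{abstract}
We study the question of whether the Gerstenhaber bracket vanishes on the
cohomology of a finite dimensional Hopf algebra $K$.
In every positive characteristic we construct Hopf algebras that have
nonnilpotent brackets and no cohomology in any prescribed finite range of
positive degrees.
In characteristic~$0$ we prove that every bracket is nilpotent, with no
assumption of finite generation.
More precisely, brackets define vector fields on the support variety of $K$.
We show that their rank $r$ is $0$ in characteristic~$0$, and satisfies
$p^r\leq \dim K$ in characteristic~$p$.
\end{abstract}

\maketitle

\section{Introduction}

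The cohomology ring $\coh^*(K,k)=\Ext^*_K(k,k)$ of a Hopf algebra $K$ is also a
graded Lie algebra: Farinati and Solotar~\cite{FS} showed that it embeds in
Hochschild cohomology as a subalgebra closed under the Gerstenhaber bracket.
For the most familiar Hopf algebras this Lie structure is trivial.
The bracket vanishes for cocommutative Hopf algebras, and more generally for
quasitriangular ones, by work of Taillefer~\cite{T} and Hermann~\cite{H}.
It also vanishes for some Hopf algebras that are not quasitriangular.
Karada\u{g}~\cite{K} proved this for Taft algebras, and Karada\u{g} and
Witherspoon~\cite{KW} for quantum elementary abelian groups.
Their computations were motivated by the question of whether the bracket
vanishes without the assumption of quasitriangularity.

There is one classical source of nonzero brackets.
The space $\coh^1(K,k)$ consists of the primitive elements of the dual of $K$,
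and on it the bracket is, up to sign, the commutator.
For the coordinate algebra of a group scheme, $\coh^1(K,k)$ is thus the Lie
algebra of the group scheme (cf.~\cite{FS}).
In positive characteristic there are finite dimensional examples of this kind.
In characteristic~$0$ there are none, since $\coh^1(K,k)=0$ for all finite
dimensional $K$~\cite[Theorem~2.17]{EO}.

For a finite dimensional Hopf algebra, we may therefore divide the question into
three:
(1)~Is the bracket zero when there is no cohomology in degree one, or in a long
initial range of positive degrees?
(2)~Is every bracket nilpotent, so that the Lie structure cannot be seen on the
support variety?
(3)~Is the bracket zero in characteristic~$0$?

In this paper we answer (1), and we answer (2) in each characteristic.
In Theorem~\ref{thm:examples} we construct, in every positive characteristic,
Hopf algebras for which both answers are no.
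Their cohomology vanishes in as many initial positive degrees as we like, and it
has a Lie subalgebra mapping onto the Lie algebra of all polynomial vector fields
in $r$ variables.
These Hopf algebras are made from smash coproducts with coordinate algebras of
infinitesimal group schemes.

Our main result, Theorem~\ref{thm:main}, limits such behavior for all finite
dimensional Hopf algebras.
The bracket with a class of odd degree is a vector field on the support variety
of $K$, and we let $\rk(K)$ be the rank of the family of these vector fields
(see Section~\ref{two}). We prove that
\[
 \rk(K)=0 \ \text{ in characteristic } 0, \qquad
 p^{\,\rk(K)}\leq \dim K \ \text{ in characteristic } p .
\]
Equality can hold, by Example~\ref{ex:sharp}.
In particular the answer to (2) is yes in characteristic~$0$, and in
characteristic $p>\dim K$ (Corollary~\ref{cor:nil}).
We do not assume that cohomology is finitely generated, which is a conjecture of
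Etingof and Ostrik~\cite{EO}; see~\cite{B} for a recent account.
We do not settle question~(3). Our theorem answers it only modulo nilpotent
elements.

In Section~\ref{two} we recall the bracket and define its rank.
The examples are in Section~\ref{three}.
In Section~\ref{four} we show that the bracket with a class in $\coh^*(K,k)$ acts
on Hochschild cohomology as Yoneda composition with a self-extension of the
adjoint module.
In Section~\ref{five} we combine this with a count of endomorphisms of tensor
powers of the adjoint module, in the manner of Regev's codimension
argument~\cite{R}, to prove the main theorem.

Throughout, $k$ is an algebraically closed field and $\ot=\ot_k$.
Hopf algebras are finite dimensional, and modules are right modules.

\section{Hochschild cochains, Hopf algebra cohomology, and brackets}\label{two}

This section fixes notation and collects standard facts.
Let $K$ be a Hopf algebra with counit $\eps$, antipode $S$, and coproduct
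$\Delta(a)=a_1\ot a_2$.
For a string $\ba=(a^1,\ldots,a^n)$ of elements of $K$, we write
$|\ba|=a^1\cdots a^n$ for its product, and $\ba_1\ot\ba_2$ for the result of
applying $\Delta$ to each entry.

\subsection*{Gerstenhaber brackets}
For an algebra $B$ and a $B$-bimodule $M$, let $C^n(B,M)=\Hom_k(B^{\ot n},M)$ be
the Hochschild complex, obtained from the bar resolution $\BarC(B)$.
Its cohomology is $\HH^*(B,M)$, and $\HH^*(B)=\HH^*(B,B)$.
Each class is represented by a {\em normalized} cocycle, that is, one vanishing
whenever an argument is $1$.
For $\varphi\in C^m(B,M)$ and $\gamma\in C^n(B,B)$, the {\em circle product} is
\begin{equation}\label{eqn:circle}
 (\varphi\circ\gamma)(a^1,\ldots,a^{m+n-1})
 =\sum_{i=0}^{m-1}(-1)^{i(n-1)}\varphi(\ba,\gamma(\bb),\bc),
\end{equation}
where in the $i$th term the arguments are cut into consecutive strings $\ba$,
$\bb$, $\bc$, with $\ba$ of length $i$ and $\bb$ of length $n$.
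When $M=B$, the {\em bracket} is
\[
 [\varphi,\gamma]=\varphi\circ\gamma-(-1)^{(m-1)(n-1)}\gamma\circ\varphi .
\]
By~\cite{G}, it induces a graded Lie bracket of degree $-1$ on the graded
commutative ring $\HH^*(B)$, and is a graded derivation of the cup product in
each variable.
In particular, the bracket with a class of odd degree is an ordinary derivation.

\subsection*{Hopf algebra cohomology}
View $k$ as a $K$-bimodule via $\eps$, so that $C^*(K,k)$ computes $\coh^*(K,k)$.
Define $\lambda,\rho: C^n(K,k)\to C^n(K,K)$ by
\[
 (\lambda f)(\ba)=f(\ba_1)\,|\ba_2|,\qquad (\rho f)(\ba)=|\ba_1|\,f(\ba_2).
\]
Both are chain maps preserving cup products.
Both are split by the map $\eps_*$ given by composition with $\eps$, which also
preserves cup products.
For $f\in C^m(K,k)$ and $g\in C^n(K,k)$ we have
$\Delta((\lambda g)(\bb))=(\lambda g)(\bb_1)\ot|\bb_2|$, and therefore
$\lambda f\circ\lambda g=\lambda(f\circ\lambda g)$.
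As in~\cite{FS}, the formula
\begin{equation}\label{eqn:bracket}
 [f,g]=f\circ\lambda g-(-1)^{(m-1)(n-1)}g\circ\lambda f
\end{equation}
thus defines a bracket on $\coh^*(K,k)$ for which
$\lambda[f,g]=[\lambda f,\lambda g]$.
It is preserved by restriction along homomorphisms of Hopf algebras.
Using $\rho$ in place of $\lambda$ amounts to reversing the coproduct of $K$, so
this choice does not affect our results.

\subsection*{Adjoint modules}
For a $K$-bimodule $M$, let $M^{\ad}$ be the $K$-module $M$ with action
$m\cdot a=S(a_1)ma_2$.
The exact functor $M\mapsto M^{\ad}$ has an exact left adjoint $X\mapsto K\ot X$,
where $K$ acts on the left on the first factor and on the right diagonally.
This gives the well known isomorphism (see, e.g.,~\cite{GK})
\begin{equation}\label{eqn:ES}
 \Ext^*_K(k,M^{\ad})\simeq \HH^*(K,M).
\end{equation}
On cochains it takes $h$ to the cochain
\begin{equation}\label{eqn:tilde}
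 \widetilde h(\ba)=|\ba_1|\,h(\ba_2).
\end{equation}
Since it comes from an adjunction of exact functors, Yoneda composition with an
extension $\psi$ of bimodules corresponds to Yoneda composition with
$\psi^{\ad}$.

We write $Y=K^{\ad}$ and identify $\HH^*(K)$ with $\Ext^*_K(k,Y)$.
Then $\eps_*$ is composition with the module homomorphism $\eps:Y\to k$.
We denote Yoneda composition by juxtaposition.

\subsection*{The rank of the bracket}
Call a homogeneous class in any Ext group {\em even} or {\em odd} according to
its degree, with the convention that in characteristic~$2$ all homogeneous
classes are both even and odd.
The even classes span commutative rings $\coh^{\ev}(K,k)$ and $\HH^{\ev}(K)$.
The spectrum of $\coh^{\ev}(K,k)$ is the {\em support variety} of $K$.
An odd class $\alpha$ in $\coh^*(K,k)$ gives a derivation $[\alpha,-]$ of
$\coh^{\ev}(K,k)$, that is, a vector field on the support variety.

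Let $\rk(K)$ be the supremum of the integers $r\geq 0$ for which there are odd
classes $\alpha_1,\ldots,\alpha_r$ and even classes $\beta_1,\ldots,\beta_r$ in
$\coh^*(K,k)$ such that
\begin{equation}\label{eqn:rank}
 \det\big([\alpha_i,\beta_j]\big)_{1\leq i,j\leq r}\ \text{ is not nilpotent.}
\end{equation}
Such classes have positive degrees, as brackets with scalars are zero.
If the characteristic is not $2$, the bracket of two classes of the same parity
has odd degree, and so has square zero.
Hence in any characteristic, $\rk(K)=0$ if and only if all brackets are
nilpotent.

\section{Brackets for smash coproducts}\label{three}

In this section $k$ has characteristic $p>0$.
We first compute brackets for a smash coproduct, and then adjoin a grouplike
element that removes the cohomology in low degrees.

\subsection*{Brackets with classes of degree one}
A $1$-cocycle $\xi$ is a linear map $K\to k$ with
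$\xi(ab)=\xi(a)\eps(b)+\eps(a)\xi(b)$.
It determines a derivation $d_\xi=\rho\xi-\lambda\xi$ of $K$, that is,
\[
 d_\xi(a)=a_1\xi(a_2)-\xi(a_1)a_2 .
\]

\begin{lemma}\label{lem:degree-one}
For a $1$-cocycle $\xi$ and any $f\in C^n(K,k)$,
\[
 [\xi,f](a^1,\ldots,a^n)=\sum_{i=1}^n f(a^1,\ldots,d_\xi(a^i),\ldots,a^n).
\]
\end{lemma}

\begin{proof}
By the cocycle condition,
\[
 (\xi\circ\lambda f)(\ba)=f(\ba_1)\,\xi(|\ba_2|)
 =\sum_i f(a^1,\ldots,(\rho\xi)(a^i),\ldots,a^n).
\]
Subtracting $f\circ\lambda\xi$ gives the formula.
\end{proof}

\begin{example}\label{ex:sharp}
Let $p=2$ and $K=k[g,u]/(g^2-1,u^2)$, with $\Delta(g)=g\ot g$ and
$\Delta(u)=u\ot1+g\ot u$.
This is one of the classical examples mentioned in the introduction.
We have $\coh^*(K,k)=k[\alpha,\beta]$, where $\alpha$ and $\beta$ have degree one
and are dual to $g-1$ and $u$.
Since $d_\alpha(g)=0$ and $d_\alpha(u)=u$, we find $[\alpha,\beta]=\beta$.
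The matrix of brackets of $\alpha,\beta$ has determinant $\beta^2$, so
$\rk(K)\geq 2$.
As $\dim K=4$, equality holds in the bound of Theorem~\ref{thm:main} below.
\end{example}

\subsection*{Smash coproducts with infinitesimal group schemes}
Fix $r\geq1$, and let $\Lambda$ be the exterior algebra on $v_1,\ldots,v_r,w$.
If $p$ is odd, let $E=\Lambda\rtimes\langle z\rangle$, where $z$ has order $2$
and anticommutes with these generators.
If $p=2$, let $E=\Lambda$ and $z=1$.
Then $E$ is a Hopf algebra in which $z$ is grouplike and
$\Delta(v)=v\ot1+z\ot v$ for each generator $v$ of $\Lambda$.

Let $U=k[u_1,\ldots,u_r]/(u_1^p,\ldots,u_r^p)$ with each $u_i$ primitive.
The group scheme with coordinate algebra $U$ acts on $E$, fixing $z$ and the
$v_i$, and taking $w$ to $w+\sum_i u_iv_i$.
Let $A$ be the corresponding smash coproduct, in the sense of Molnar~\cite{M}.
Explicitly, $A=E\ot U$ as an algebra, the elements $z$, $v_i$, $u_i$ keep their
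coproducts, and
\begin{equation}\label{eqn:coprod}
 \Delta(w)=w\ot1+z\ot w+\sum_{i=1}^r v_i\ot u_i .
\end{equation}
It is also easy to see directly that $A$ is a Hopf algebra.
The summands of $\Delta(w)$ and of the $\Delta(v_i)$ have square zero,
anticommute with each other and with $z\ot z$, and commute with the
$\Delta(u_i)$. So $\Delta$ respects the relations, and coassociativity is checked
on generators.
Give $z$ {\em weight} $0$, the $u_i$ and $v_i$ weight $1$, and $w$ weight $2$.
Then $A$ is a graded bialgebra whose component of weight $0$ is a group algebra,
so it has an antipode.

We have $\Ext^*_\Lambda(k,k)=k[x_1,\ldots,x_r,y]$, with generators of degree one
dual to $v_1,\ldots,v_r,w$.
Let $R$ be the subring spanned by the monomials of even degree.
Restriction to $\Lambda$ identifies $\coh^*(E,k)$ with $R$ if $p$ is odd, and
with the whole polynomial ring if $p=2$.
The ring $\coh^*(U,k)$ is generated by classes $\xi_1,\ldots,\xi_r$ of degree one
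dual to the $u_i$, together with $r$ classes of degree two and weight $p$.
By the K\"unneth formula,
\[
 \coh^*(A,k)\simeq\coh^*(E,k)\ot\coh^*(U,k).
\]
The classes $x_i$ and $\xi_i$ have weight $1$, and $y$ has weight $2$.
As for coordinate algebras, the bracket is of Schouten type:

\begin{lemma}\label{lem:formulas}
For all $f,g\in R$ and all $i,j$, the following hold in $\coh^*(A,k)$:
\begin{itemize}
\item[(i)] $[f\xi_i,\,g]=yf\,\dfrac{\partial g}{\partial x_i}$.
\smallskip
\item[(ii)] $[f\xi_i,\,g\xi_j]=yf\,\dfrac{\partial g}{\partial x_i}\,\xi_j
 -yg\,\dfrac{\partial f}{\partial x_j}\,\xi_i$.
\end{itemize}
\end{lemma}

\begin{proof}
The bracket on $\coh^*(E,k)$ is zero.
If $p$ is odd, this is because there is no cohomology in odd degrees.
If $p=2$, it follows from Lemma~\ref{lem:degree-one}, since $E$ is cocommutative
and its cohomology is generated in degree one.
The projection $A\to E$ taking each $u_i$ to $0$ is a homomorphism of Hopf
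algebras. Therefore $[f,g]=0$ in $\coh^*(A,k)$.

By~\eqref{eqn:coprod}, the derivation $d_{\xi_i}$ takes $w$ to $v_i$ and all
other generators of $A$ to $0$.
It descends to $E$ and preserves $\Lambda$.
The induced derivation of $\Ext^*_\Lambda(k,k)$ takes $x_i$ to $y$ and all other
generators to $0$.
Lemma~\ref{lem:degree-one} now gives
\[
 [\xi_i,g]=y\,\frac{\partial g}{\partial x_i}
 \qquad\text{and}\qquad [\xi_i,\xi_j]=0 .
\]
Both formulas follow, since the bracket is a graded derivation in each variable.
\end{proof}

\begin{theorem}\label{thm:examples}
Let $k$ have characteristic $p>0$, and let $m$ and $r$ be positive integers.
There is a finite dimensional Hopf algebra $K$ over $k$ such that
\begin{itemize}
\item[(i)] $\coh^i(K,k)=0$ for $1\leq i\leq m$,
\item[(ii)] $\rk(K)\geq r$, so that some bracket is not nilpotent, and
\item[(iii)] the odd part of $\coh^*(K,k)$ has a Lie subalgebra that maps onto
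$\Der k[x_1,\ldots,x_r]$.
\end{itemize}
\end{theorem}

\begin{proof}
Choose an odd integer $N>pm$ not divisible by $p$, and a primitive $N$th root of
unity $q$.
Let $K=A\rtimes\langle h\rangle$, where $h$ is grouplike of order $N$ and acts by
$q^j$ on elements of weight $j$.
As $N$ is invertible in $k$, restriction identifies $\coh^*(K,k)$ with the part
of $\coh^*(A,k)$ of weight divisible by $N$.
Restriction preserves brackets, since $A$ is a Hopf subalgebra of $K$.

For $i\geq 1$, the weights occurring in $\coh^i(A,k)$ lie between $1$ and $pi$.
This proves (i).

Since $N$ is odd, there are positive integers $b$ and $c$, with $b$ even and $c$
odd, such that $N$ divides $2b+1$ and $2c+1$.
The classes $\alpha_i=y^b\xi_i$ and $\beta_j=x_jy^c$ lie in $\coh^*(K,k)$.
By Lemma~\ref{lem:formulas}(i), $[\alpha_i,\beta_j]=\delta_{i,j}\,y^{b+c+1}$.
This proves (ii).

Let $L$ be the span of the classes $f\xi_i$, where $f$ is a monomial in $R$ of
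weight congruent to $-1$ modulo $N$.
By Lemma~\ref{lem:formulas}(ii), $L$ is a Lie subalgebra of $\coh^*(K,k)$, and
\[
 f\xi_i\longmapsto f(x_1,\ldots,x_r,1)\,\frac{\partial}{\partial x_i}
\]
is a homomorphism of Lie algebras.
Since $N$ is odd, any monomial in the $x_j$ may be multiplied by a power of $y$
so as to have even degree and weight $-1$ modulo $N$.
So the homomorphism is surjective, proving (iii).
\end{proof}

\section{Brackets as Yoneda products}\label{four}

Let $K$ be any Hopf algebra, in any characteristic.
In this section we show that the bracket with $\lambda\alpha$, as an operator on
$\HH^*(K)=\Ext^*_K(k,Y)$, is induced by a self-extension of $Y$.

\subsection*{Two lemmas on Hochschild cochains}
The first lemma is contained in the description by Le and Zhou~\cite{LZ} of the
Hochschild cohomology of a tensor product. We give a short proof of the form
that we need.
Write $\ba\ot\ba'$ for the string in $K\ot K$ with entries $a^i\ot a'^i$.

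\begin{lemma}\label{lem:shuffle}
Let $\varphi\in C^m(K,K)$ and $\gamma\in C^n(K,K)$ be normalized cocycles, where
$m,n\geq1$.
Let $B=K\ot K$, and define cocycles $F,G$ in $C^*(B,B)$ by
\[
 F(\ba\ot\ba')=\varphi(\ba)\ot|\ba'|,\qquad
 G(\ba\ot\ba')=|\ba|\ot\gamma(\ba').
\]
Then $[F,G]$ is a coboundary.
\end{lemma}

\begin{proof}
The shuffle map $\BarC(K)\ot\BarC(K)\to\BarC(B)$ is a comparison of projective
resolutions of the bimodule $B$ (see~\cite[Chapter~X]{Mac}).
So it suffices to show that $[F,G]$ vanishes on each string of length $m+n-1$
having $s$ entries of the form $a\ot1$ and $m+n-1-s$ entries of the form
$1\ot a'$, in any order.

Consider a term of $F\circ G$ or $G\circ F$ evaluated on such a string.
In its first tensor factor, $\varphi$ is evaluated on $m$ arguments, which are
products of the first components of disjoint sets of entries.
If $s<m$, one of these arguments is $1$, and the term is zero.
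If $s\geq m$, then $m+n-1-s<n$. For the same reason one of the $n$ arguments of
$\gamma$ is then $1$, and again the term is zero.
\end{proof}

In the next lemma, $\Phi\circ\omega$ is defined by~\eqref{eqn:circle} on strings
of elements of $K$, and $K^e=K\ot K^{\mathrm{op}}$.

\begin{lemma}\label{lem:yoneda}
Let $B=K\oplus I$ be an algebra with subalgebra $K$ and ideal $I$, and view
$K=B/I$ as a $B$-bimodule.
Let $\Phi\in C^m(B,K)$ be a cocycle, $m\geq1$.
There is a class $\psi\in\Ext^{m-1}_{K^e}(I,K)$ such that for every cocycle
$\omega\in C^n(K,I)$ with $n\geq1$, the Yoneda composition of $\psi$ with the
class of $\omega$ is represented by
\[
 (-1)^{(m-1)(n-1)}\,\Phi\circ\omega .
\]
\end{lemma}

\begin{proof}
The complex $K\ot_B\BarC(B)\ot_BK$ has the term $K\ot B^{\ot(s+1)}\ot K$ in
degree $s+1$. It has a subcomplex with terms
\[
 Q_s=\bigoplus_{i+j=s}K\ot K^{\ot i}\ot I\ot K^{\ot j}\ot K \qquad (s\geq0).
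\]
The differential $d$ is the alternating sum of the products of adjacent entries,
where the product of an entry in $I$ with one of the two outer entries is zero.
After multiplying the $(i,j)$-summand by $(-1)^j$, the complex $Q$ becomes
$\BarC(K)\ot_KI\ot_K\BarC(K)$.
It is therefore a free resolution of the $K$-bimodule $I$, with augmentation
$a\ot b\ot c\mapsto abc$.
The cocycle $\Phi$ restricts to a cocycle on $Q_{m-1}$. Let $\psi$ be its class.

Define bimodule homomorphisms $\omega_s:\BarC_{n+s}(K)\to Q_s$ by
\[
 \omega_s(1\ot a^1\ot\cdots\ot a^{n+s}\ot1)
 =\sum_{i=0}^s(-1)^{i(n-1)}\,1\ot\ba\ot\omega(\bb)\ot\bc\ot1,
\]
with the string cut as in~\eqref{eqn:circle}.
We claim that $d\,\omega_s=(-1)^{n-1}\omega_{s-1}\,d$ for $s\geq1$.
The terms in which two entries outside of $\omega$ are multiplied agree on the
two sides.
In the difference $d\,\omega_s-(-1)^{n-1}\omega_{s-1}\,d$, the remaining terms
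that involve a given block $\bb'=(a^{i+1},\ldots,a^{i+n+1})$ add up to
\[
 (-1)^{(i+1)n}\,1\ot a^1\ot\cdots\ot a^i\ot(\delta\omega)(\bb')\ot
 a^{i+n+2}\ot\cdots\ot1 ,
\]
where $\delta$ is the Hochschild differential.
This is zero, proving the claim.
Thus the maps $(-1)^{s(n-1)}\omega_s$ form a chain map lifting $\omega$.
Its component for $s=m-1$, followed by $\Phi$, is the stated cochain.
\end{proof}

\subsection*{Self-extensions of the adjoint module}
We apply both lemmas to $B=K\ot K$, with $K$ embedded by its coproduct.

\begin{theorem}\label{thm:yoneda}
Let $\alpha\in\coh^m(K,k)$ be an odd class, $m\geq1$.
\begin{itemize}
\item[(i)] There is a class $\theta\in\Ext^{m-1}_K(Y,Y)$ such that
$[\lambda\alpha,\zeta]=\theta\zeta$ for all $\zeta\in\HH^n(K)=\Ext^n_K(k,Y)$ and
all $n\geq1$.
\item[(ii)] $[\lambda\alpha,\rho\beta]=0$ for all $\beta\in\coh^n(K,k)$ and all
$n\geq1$.
\end{itemize}
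\end{theorem}

\begin{proof}
Since $\alpha$ is odd, the sign $(-1)^{(m-1)(n-1)}$ equals $1$ in $k$.
Let $B=K\ot K$, let $\pi=\eps\ot\mathrm{id}:B\to K$, and let $I=\ker\pi$.
As $\pi\Delta=\mathrm{id}$, we have $B=\Delta(K)\oplus I$.
Restriction of cochains from $B$ to $K$ will always be along $\Delta$.

Represent $\alpha$ and $\zeta$ by normalized cocycles $f$ and $\gamma$.
Form $F$ and $G$ as in Lemma~\ref{lem:shuffle} from $\varphi=\lambda f$ and
$\gamma$.
Let $\Phi=\pi F$. This is a cocycle in $C^m(B,K)$ that does not depend on
$\zeta$, and
\[
 \Phi(\ba\ot\ba')=f(\ba)\,|\ba'| .
\]
The restriction of $\Phi$ to $K$ is $\lambda f$, so
\[
 \lambda f\circ\gamma=\Phi\circ(\Delta\gamma).
\]
A term of $\pi(G\circ F)|_K$ has the form
$\pm f(\bb_1)\,\gamma(\ba,|\bb_2|,\bc)$, and so
\[
 \pi(G\circ F)|_K=\gamma\circ\lambda f,
 \qquad\text{while}\qquad
 \pi(F\circ G)|_K=\Phi\circ(G|_K).
\]
Setting $\omega=\Delta\gamma-G|_K$, we obtain
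\begin{equation}\label{eqn:key}
 [\lambda f,\gamma]-\pi[F,G]\big|_K=\Phi\circ\omega .
\end{equation}
The cochain $\omega$ is a difference of cocycles. It is given by
\[
 \omega(\bb)=\Delta(\gamma(\bb))-|\bb_1|\ot\gamma(\bb_2),
\]
so it takes values in $I$.
By Lemma~\ref{lem:shuffle}, the second term on the left side of~\eqref{eqn:key}
is a coboundary.
By Lemma~\ref{lem:yoneda}, $[\lambda\alpha,\zeta]$ is therefore the composition
of a class $\psi\in\Ext^{m-1}_{K^e}(I,K)$, depending only on $f$, with the class
of $\omega$.

It remains to identify the class of $\omega$ under~\eqref{eqn:ES}. Define
\[
 \iota:Y\longrightarrow I^{\ad},\qquad \iota(b)=\Delta(b)-1\ot b .
\]
This is a module homomorphism, since $\Delta$ is a homomorphism of bimodules and
\[
 \Delta(S(a_1))\,(1\ot b)\,\Delta(a_2)=S(a_2)a_3\ot S(a_1)ba_4=1\ot S(a_1)ba_2 .
\]
Write $\gamma=\widetilde h$ as in~\eqref{eqn:tilde}. Then
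\[
 \omega(\bb)=\Delta(|\bb_1|)\,\big(\Delta(h(\bb_2))-1\ot h(\bb_2)\big),
\]
that is, $\omega=\widetilde{\iota h}$.
So (i) holds with $\theta=\psi^{\ad}\iota$.

If $\gamma=\rho g$, then $h$ takes values in $k\cdot1\subset Y$.
As $\iota(1)=0$, we have $\omega=0$, and (ii) follows.
\end{proof}

When $K$ is cocommutative we have $\lambda=\rho$, and (ii) recovers the known
vanishing of brackets with odd classes.

\section{The rank of the bracket}\label{five}

In this section we prove that examples such as those in Section~\ref{three} do
not exist in characteristic~$0$, and bound their rank in characteristic~$p$.

\subsection*{Tensor powers of the adjoint module}
Tensor products of modules are exact, so they induce tensor products of
extensions.
For even classes these commute with Yoneda composition without signs, and on
$\coh^{\ev}(K,k)$ they agree with the cup product (see, e.g.,~\cite{SA}).
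We will use the following estimate, in which the symmetric group $S_m$ permutes
the tensor factors.

\begin{lemma}\label{lem:schur}
Let $V$ be a vector space of dimension $d\geq1$.
The image of $kS_m$ in $\End_k(V^{\ot m})$ has dimension at least
$d^{2m}/(m+1)^{d^2}$.
\end{lemma}

\begin{proof}
By a theorem of De Concini and Procesi~\cite[Theorem~4.1]{DP}, valid over any
infinite field, the image is $\End_{\GL(V)}(V^{\ot m})$.
This space is defined by linear equations with integer coefficients that do not
depend on the field.
Its dimension is therefore at least the dimension in characteristic~$0$.

In characteristic~$0$, write $V^{\ot m}=\bigoplus_\mu S^\mu\ot W_\mu$ by
Schur--Weyl duality. The dimension in question is $\sum_\mu(\dim S^\mu)^2$.
We also have
\[
 \sum_\mu(\dim W_\mu)^2=\dim\End_{S_m}(V^{\ot m})
 =\binom{m+d^2-1}{m}\leq(m+1)^{d^2}.
\]
Now apply the Cauchy--Schwarz inequality to
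$d^m=\sum_\mu\dim S^\mu\dim W_\mu$.
\end{proof}

\begin{lemma}\label{lem:rank}
Let $\zeta_1,\ldots,\zeta_d\in\Ext^*_K(k,Y)$ and
$\eta_1,\ldots,\eta_d\in\Ext^*_K(Y,k)$ be even classes.
If $\det(\eta_i\zeta_j)$ is not nilpotent in $\coh^{\ev}(K,k)$, then
$d\leq\dim K$.
\end{lemma}

\begin{proof}
For a $K$-module $X$, let
\[
 c_X:X\ot Y\longrightarrow Y\ot X,\qquad x\ot b\longmapsto b_1\ot xb_2,
\]
the usual braiding with the Yetter--Drinfeld module $Y$.
It is a module homomorphism, since
\[
 c_X\big(xa_1\ot S(a_2)ba_3\big)=S(a_3)b_1a_4\ot xa_1S(a_2)b_2a_5
 =S(a_1)b_1a_2\ot xb_2a_3 .
\]
It is natural in $X$, and $c_k$ is the identity.
For even classes $\zeta,\zeta'\in\Ext^*_K(k,Y)$, naturality gives
\begin{equation}\label{eqn:swap}
 c_Y\,(\zeta\ot\zeta')=c_Y\,(\zeta\ot 1_Y)\,\zeta'
 =(1_Y\ot\zeta)\,\zeta'=\zeta'\ot\zeta .
\end{equation}

Let $V$ be a vector space with basis $e_1,\ldots,e_d$.
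For $m\geq1$, define a linear map
\[
 Z:V^{\ot m}\longrightarrow\Ext^*_K(k,Y^{\ot m}),\qquad
 e_{j_1}\ot\cdots\ot e_{j_m}\longmapsto\zeta_{j_1}\ot\cdots\ot\zeta_{j_m}.
\]
We claim that $Z$ is injective.
By hypothesis there is a $k$-algebra homomorphism from $\coh^{\ev}(K,k)$ to a
field, under which the matrix $(\eta_i\zeta_j)$ becomes invertible.
The compositions
\[
 (\eta_{i_1}\ot\cdots\ot\eta_{i_m})(\zeta_{j_1}\ot\cdots\ot\zeta_{j_m})
 =(\eta_{i_1}\zeta_{j_1})\cdots(\eta_{i_m}\zeta_{j_m})
\]
form the $m$th Kronecker power of this matrix, which also becomes invertible.
The claim follows.

Each $\sigma\in S_m$ is a product of adjacent transpositions.
So by~\eqref{eqn:swap} we may choose $c_\sigma\in\End_K(Y^{\ot m})$ with
$c_\sigma Z(v)=Z(\sigma v)$ for all $v\in V^{\ot m}$.
Since $Z$ is injective, any linear relation among the $c_\sigma$ also holds among
the operators $\sigma$ on $V^{\ot m}$.
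Lemma~\ref{lem:schur} now gives
\[
 \frac{d^{2m}}{(m+1)^{d^2}}\leq\dim\End_K(Y^{\ot m})\leq(\dim K)^{2m}.
\]
Take $2m$th roots and let $m$ tend to infinity.
\end{proof}

\subsection*{Nilpotence of brackets}
A nonnilpotent bracket produces many classes to which Lemma~\ref{lem:rank}
applies. They are the powers of $\lambda\beta-\rho\beta$, and we separate them by
differentiating with $[\lambda\alpha,-]$.

\begin{theorem}\label{thm:main}
Let $K$ be a finite dimensional Hopf algebra over $k$.
\begin{itemize}
\item[(i)] If $k$ has characteristic $0$, then $\rk(K)=0$.
\item[(ii)] If $k$ has characteristic $p>0$, then $p^{\,\rk(K)}\leq\dim K$.
\end{itemize}
\end{theorem}

\begin{proof}
Suppose that $\alpha_1,\ldots,\alpha_r$ and $\beta_1,\ldots,\beta_r$
satisfy~\eqref{eqn:rank}, with $r\geq1$.
Choose a $k$-algebra homomorphism from $\coh^{\ev}(K,k)$ to a field $\kappa$
under which $([\alpha_i,\beta_j])$ becomes an invertible matrix $(c_{ij})$.
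Let $\chi:\HH^{\ev}(K)\to\kappa$ be its composition with $\eps_*$. Set
\[
 D_i=[\lambda\alpha_i,-],\qquad \tau_j=\lambda\beta_j-\rho\beta_j .
\]
The $D_i$ are derivations of the commutative ring $\HH^{\ev}(K)$, which contains
the $\tau_j$.
By Theorem~\ref{thm:yoneda}(ii), $D_i\tau_j=\lambda[\alpha_i,\beta_j]$.
Since $\eps_*$ splits both $\lambda$ and $\rho$, we have
\begin{equation}\label{eqn:values}
 \chi(\tau_j)=0,\qquad \chi(D_i\tau_j)=c_{ij}.
\end{equation}

Let $\theta_i\in\Ext^*_K(Y,Y)$ be the class that Theorem~\ref{thm:yoneda}(i)
assigns to $\alpha_i$. It is even.
For an $r$-tuple $e$ of nonnegative integers with sum $|e|$, put
\[
 \eta_e=\eps\,\theta_1^{e_1}\cdots\theta_r^{e_r}\in\Ext^*_K(Y,k),\qquad
 \zeta_e=\tau_1^{e_1}\cdots\tau_r^{e_r}\in\Ext^*_K(k,Y),
\]
where the second product is taken in $\HH^{\ev}(K)$.
Let $M_{e,e'}$ be the image of $\eta_e\zeta_{e'}$ in $\kappa$.
Then $M_{0,0}=1$, and for $e'\neq0$, Theorem~\ref{thm:yoneda}(i) gives
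\[
 M_{e,e'}=\chi\big(D_1^{e_1}\cdots D_r^{e_r}(\tau_1^{e'_1}\cdots\tau_r^{e'_r})\big).
\]

Expand the right side by the Leibniz rule.
By~\eqref{eqn:values}, a term vanishes unless each of the $|e'|$ factors $\tau_j$
is differentiated.
Hence $M_{e,e'}=0$ if $|e'|>|e|$.
If $|e'|=|e|$, each factor must be differentiated exactly once, and so
\begin{equation}\label{eqn:block}
 M_{e,e'}=d_1^{\,e_1}\cdots d_r^{\,e_r}\big(T_1^{e'_1}\cdots T_r^{e'_r}\big),
\end{equation}
where $d_i=\sum_jc_{ij}\partial_j$ and $\partial_j=\partial/\partial T_j$ act on
the polynomial ring $\kappa[T_1,\ldots,T_r]$.
The $d_i$ span the same space as the $\partial_j$, since $(c_{ij})$ is
invertible.

Suppose that $k$ has characteristic~$0$.
Let $e$ and $e'$ range over the tuples with sum at most $\dim K$.
The monomials of degree $l$ in the $d_i$ form a basis of the homogeneous constant
coefficient differential operators of order $l$.
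These operators pair perfectly with the homogeneous polynomials of degree $l$.
Thus $(M_{e,e'})$ is block triangular with invertible diagonal
blocks~\eqref{eqn:block}.
It has more than $\dim K$ rows, contradicting Lemma~\ref{lem:rank}.
This proves (i).

Suppose that $k$ has characteristic~$p$.
Let $e$ and $e'$ range over $\{0,\ldots,p-1\}^r$.
The graded algebra
\[
 \kappa[\partial_1,\ldots,\partial_r]/(\partial_1^p,\ldots,\partial_r^p)
\]
has dimension $p^r$.
In each degree it pairs perfectly with the span of the monomials
$T_1^{e'_1}\cdots T_r^{e'_r}$ of that degree, because $e'_1!\cdots e'_r!\neq0$ in
$\kappa$.
It is generated by the $d_i$, and $d_i^{\,p}=0$, so the $p^r$ monomials
$d_1^{\,e_1}\cdots d_r^{\,e_r}$ form a basis.
Again the diagonal blocks~\eqref{eqn:block} are invertible.
So $(M_{e,e'})$ is an invertible matrix with $p^r$ rows, and
Lemma~\ref{lem:rank} gives $p^r\leq\dim K$.
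This proves (ii).
\end{proof}

\begin{corollary}\label{cor:nil}
Let $K$ be a finite dimensional Hopf algebra over a field of characteristic $0$,
or of characteristic $p>\dim K$.
Then $[\alpha,\beta]$ is nilpotent for all $\alpha,\beta\in\coh^*(K,k)$.
In particular, the nilradical of $\coh^*(K,k)$ is a Lie ideal with abelian
quotient.
\end{corollary}

\begin{proof}
Products and brackets commute with extension of scalars, so we may assume that
the field is algebraically closed.
Then $\rk(K)=0$ by the theorem, so brackets of homogeneous classes are nilpotent.
In a graded commutative ring, sums of homogeneous nilpotent elements are
nilpotent.
\end{proof}

\begin{remark}
Some hypothesis on the characteristic is needed even for the nilradical to be a
Lie ideal.
In the proof of Theorem~\ref{thm:examples} with $p$ odd, $\alpha_1$ has square
zero while $[\alpha_1,\beta_1]$ is not nilpotent.
Finite dimension is needed as well.
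In characteristic~$0$ we may replace $U$ in Section~\ref{three} by the polynomial
ring $k[u_1,\ldots,u_r]$.
The formulas of Lemma~\ref{lem:formulas} still hold, and they give nonnilpotent
brackets for a noetherian Hopf algebra that is a finite module over its center.
\end{remark}

\begin{thebibliography}{99}

\bibitem{B} P.~A. Bergh, \emph{On the cohomology of finite tensor categories},
arXiv:2604.20491.

\bibitem{DP} C. De Concini and C. Procesi, \emph{A characteristic free approach
to invariant theory}, Adv. Math. 21 (1976), 330--354.

\bibitem{EO} P. Etingof and V. Ostrik, \emph{Finite tensor categories},
Mosc. Math. J. 4 (2004), 627--654.

\bibitem{FS} M. Farinati and A. Solotar, \emph{G-structure on the cohomology of
Hopf algebras}, Proc. Amer. Math. Soc. 132 (2004), 2859--2865.

\bibitem{G} M. Gerstenhaber, \emph{The cohomology structure of an associative
ring}, Ann. of Math. 78 (1963), 267--288.

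\bibitem{GK} V. Ginzburg and S. Kumar, \emph{Cohomology of quantum groups at
roots of unity}, Duke Math. J. 69 (1993), 179--198.

\bibitem{H} R. Hermann, \emph{Monoidal categories and the Gerstenhaber bracket in
Hochschild cohomology}, Mem. Amer. Math. Soc. 243 (2016), no.~1151.

\bibitem{K} T. Karada\u{g}, \emph{Gerstenhaber bracket on Hopf algebra and
Hochschild cohomologies}, J. Pure Appl. Algebra 226 (2022).

\bibitem{KW} T. Karada\u{g} and S. Witherspoon, \emph{Lie brackets on Hopf
algebra cohomology}, Pacific J. Math. 316 (2022), 395--407.

\bibitem{LZ} J. Le and G. Zhou, \emph{On the Hochschild cohomology ring of tensor
products of algebras}, J. Pure Appl. Algebra 218 (2014), 1463--1477.

\bibitem{Mac} S. Mac Lane, \emph{Homology}, Springer, 1963.

\bibitem{M} R.~K. Molnar, \emph{Semi-direct products of Hopf algebras},
J. Algebra 47 (1977), 29--51.

\bibitem{R} A. Regev, \emph{Existence of identities in $A\otimes B$},
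Israel J. Math. 11 (1972), 131--152.

\bibitem{SA} M. Su\'arez-\'Alvarez, \emph{The Hilton--Eckmann argument for the
anti-commutativity of cup products}, Proc. Amer. Math. Soc. 132 (2004),
2241--2246.

\bibitem{T} R. Taillefer, \emph{Injective Hopf bimodules, cohomologies of
infinite dimensional Hopf algebras and graded-commutativity of the Yoneda
product}, J. Algebra 276 (2004), 259--279.

\end{thebibliography}
\end{document}
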